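\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IK}{{\mathbb K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cspan}{\overline{\operatorname{span}}\,}
\newcommand{\Cs}{C$^\ast$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Galois correspondence by \Cs-convex averaging]{The Galois correspondence for compact group actions on \Cs-algebras by \Cs-convex averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

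\begin{abstract}
For a faithful minimal action of a compact group on a \Cs-algebra with simple fixed point algebra, the intermediate \Cs-subalgebras correspond to the closed subgroups. In the separable case this is a theorem of Mukohara, which depends on work of Izumi and Bratteli-Elliott-Kishimoto. We give a short, self-contained proof based on the parallelogram law and the Stone-Weierstrass theorem. No countability assumption is needed.
\end{abstract}
\maketitle

\section{Introduction}
An action of a compact group $G$ on an operator algebra $A$ gives a subalgebra $A^H$ between $A^G$ and $A$ for each closed subgroup $H$. One says that the Galois correspondence holds if every intermediate subalgebra arises in this way from exactly one $H$. Izumi-Longo-Popa \cite{ILP} established this for minimal actions on factors. For simple \Cs-algebras, Izumi \cite{I1} treated outer actions of finite groups, and Cameron-Smith \cite{CS} treated the dual problem for crossed products by discrete groups.

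The case of general compact groups is due to Mukohara \cite{Mu}. She proved the correspondence for faithful actions of second countable compact groups on $\sigma$-unital \Cs-algebras when $A^G$ is simple and $A^G\subset A$ has an averaging property called Condition ($*$) \cite[Theorem 4.10]{Mu}. Her proof uses the simplicity of $A\rtimes G$, a dual \Cs-valued weight, and the sector theory of \cite{I1}. For separable $A$, she then replaced Condition ($*$) by minimality, that is, by $M(A)\cap(A^G)'=\IC$ \cite[Theorem 4.18]{Mu}. This step depends on a theorem of Izumi \cite[Theorem 1.1]{I2}, whose proof combines the theory of quasi-product actions \cite{BEK} with ultraproducts and ergodic actions. Its role is to show that the dual endomorphisms are properly outer, as Kishimoto \cite{Ki} had shown for outer automorphisms. Hern\'andez Palomares and Mukohara \cite{HM} have since proved proper outerness for all finite index outer endomorphisms of simple \Cs-algebras. For abelian $G$, Kwa\'sniewski-Meyer \cite{KM} recently gave another proof of the correspondence, using aperiodicity and a separation theorem of Magajna and Kennedy-Ursu \cite{KU}.

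The purpose of this article is to prove the following theorem directly.

\begin{thm*}[Theorems \ref{main} and \ref{main2}]
Let $\alpha\colon G\acts A$ be a faithful action of a compact group on a \Cs-algebra such that $A^G$ is simple and $M(A)\cap(A^G)'=\IC$. Then $H\mapsto A^H$ is a bijection from the closed subgroups of $G$ onto the \Cs-algebras $D$ with $A^G\subset D\subset A$, and each such $D$ is simple.
\end{thm*}

This contains \cite[Theorem 4.18]{Mu}. We recover \cite[Theorem 4.10]{Mu} in Corollary \ref{cor star} and Remark \ref{rmk hilb}. The proof uses none of the results quoted above. In particular, it involves no crossed products, index theory, or proper outerness.

In Section 3, we consider the closed convex set $K$ of averages $\sum_ib_i^*xb_i$ of an element $x$, where $b_i\in M(A^G)$ and $\sum_ib_i^*b_i=1$. Let $E$ be the canonical conditional expectation, and let $m$ be the infimum of $\|E(y^*y)\|$ over $y\in K$. The main observation is that simplicity of $A^G$ forces the \emph{operator} inequality $E(y^*y)\geq m1$ on $K$. The parallelogram law then works as it does in a Hilbert space, and it gives a unique minimizer, which must commute with $A^G$. In Section 4, we apply this to $A$-valued functions on $G$ and obtain enough scalar functions to use the Stone-Weierstrass theorem. The general case is reduced to the $\sigma$-unital one at the end.

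Several ingredients are borrowed. Finding a fixed point as the vector of least norm in a convex hull is the classical method of \cite{AB}, familiar from finite von Neumann algebras. Averaging into the center with \Cs-convex combinations goes back to Magajna \cite{Ma1,Ma2}, whose results contain Theorem \ref{central} when $G$ is trivial and $A$ is unital. Averaging by infinite sums is used in \cite{Mu}, also to produce multipliers of an intermediate algebra. Proposition \ref{split} follows the pattern of the tensor splitting theorems \cite{GK,Za,Zs}, and it takes the place of the duality argument in \cite[Lemma 3.16]{ILP}. We do not know of an earlier use of the operator inequality above.

\section{Preliminaries}
\subsection{Notations}
Let $\alpha\colon G\acts A$ be a point-norm continuous action of a compact group on a \Cs-algebra. We use the following notations and standard facts.
\begin{itemize}
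\item Compact groups carry their normalized Haar measures, and $|U|$ is the measure of $U\subset G$.
\item We write $B:=A^G$. Averaging an approximate unit of $A$ over $G$ gives an approximate unit of $A$ inside $B$. Hence $M(B)=M(A)^G$, and the strict topologies of $M(B)$ and $M(A)$ agree on bounded subsets of $M(B)$. If $A$ is $\sigma$-unital, so is $B$.
\item The strictly convergent integral $E(x):=\int_G\alpha_g(x)\,dg$ defines a faithful conditional expectation $E\colon M(A)\to M(B)$ with $E(A)=B$. For a closed subgroup $H$, the expectation $E_H$ is defined in the same way.
\item $M_\alpha(A)$ is the \Cs-algebra of all $x\in M(A)$ for which $g\mapsto\alpha_g(x)$ is norm continuous. It contains $A$, and on it the integral defining $E$ converges in norm.
\item For $x\in M(A)$, we put $\|x\|_2:=\|E(x^*x)\|^{1/2}$.
\end{itemize}

\subsection{Averaging maps}
Let $(b_i)_i$ be a countable family in $M(B)$ with $\sum_ib_i^*b_i=1$ strictly. For $a\in A$, $x\in M(A)$ and a finite set $F$ of indices, the Cauchy-Schwarz inequality gives
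\begin{equation}\label{tail}
\Big\|\sum_{i\in F}ab_i^*xb_i\Big\|\leq\|x\|\,\Big\|\sum_{i\in F}ab_i^*b_ia^*\Big\|^{1/2}.
\end{equation}
By this estimate and its adjoint, the sum $\phi(x):=\sum_ib_i^*xb_i$ converges strictly. It defines a unital completely positive map $\phi$ on $M(A)$.

\begin{defn}
The set of all such maps $\phi$ is denoted by $\cS$. For $x\in M(A)$, we write $K(x)$ for the norm closure of $\{\phi(x)\mid\phi\in\cS\}$.
\end{defn}

\begin{lem}\label{basic}
The following hold.
\begin{itemize}
\item[(1)] $\cS$ is convex and closed under composition. It contains $x\mapsto u^*xu$ for every unitary $u\in M(B)$.
\item[(2)] Each $\phi\in\cS$ commutes with every $\alpha_g$. Hence it preserves $M_\alpha(A)$ and commutes with $E$ on $M_\alpha(A)$.
\item[(3)] If $X\subset A$ is a closed $B$-subbimodule and $x\in X$, then $BK(x)\subset X$.
\end{itemize}
\end{lem}
\begin{proof}
Given families $(b_i)$ and $(c_j)$, a convex combination comes from the union of $(\sqrt{t}\,b_i)$ and $(\sqrt{1-t}\,c_j)$, and the composition comes from $(b_ic_j)$. This gives (1). Statement (2) holds because $\alpha_g$ is strictly continuous and fixes $M(B)$. For (3), an approximate unit of $B$ shows that $X$ is an $M(B)$-bimodule. For $b\in B$, the series $b\phi(x)=\sum_ibb_i^*xb_i$ has its terms in $X$ and converges in norm by \eqref{tail}.
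\end{proof}

The next lemma is due to Brown \cite[Section 2]{Br}. We include the proof for completeness. When $B$ is unital, a finite sum suffices.

\begin{lem}\label{brown}
Let $R$ be a nonzero right ideal of a $\sigma$-unital simple \Cs-algebra $B$. Then there is a sequence $(r_i)_i$ in $R$ with $\sum_ir_i^*r_i=1$ strictly.
\end{lem}
\begin{proof}
Let $P$ be the set of finite sums $\sum_jr_j^*r_j$ with $r_j\in R$. It is stable under $s\mapsto v^*sv$ for $v\in B+\IC1$. For $s=\sum_jr_j^*r_j\in P$ and $\delta>0$, the contraction $e:=s(\delta+s)^{-1}$ therefore lies in $P$, and
\[
\|(1-e)^{1/2}r_j^*\|^2\leq\|(1-e)s\|\leq\delta.
\]
The span of $R^*R$ is a nonzero ideal, so it is dense. Hence, for each $b\in B$, we can make $\|(1-e)^{1/2}b\|$ arbitrarily small with a contraction $e\in P$.

Fix a strictly positive $k\in B$ and put $s_0:=0$. Given a contraction $s_{n-1}\in P$, let $v:=(1-s_{n-1})^{1/2}$. Choose a contraction $e\in P$ with $\|(1-e)^{1/2}vk\|<1/n$, and put $s_n:=s_{n-1}+vev$. Then $1-s_n=v(1-e)v\geq0$ and $\|k(1-s_n)k\|<1/n^2$. Thus $s_n\to1$ strictly, and all increments belong to $P$.
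\end{proof}

\begin{lem}[cf.\ Lemma 4.3 of \cite{Mu}]\label{spec}
Suppose $B$ is $\sigma$-unital and simple. For every self-adjoint $h\in M(B)$, every $t\in\Sp(h)$ and every $\epsilon>0$, there is $\phi\in\cS$ with $\|\phi(h)-t1\|\leq\epsilon$.
\end{lem}
\begin{proof}
Take a continuous function $f$ with $f(t)=1$ that vanishes outside $(t-\epsilon,t+\epsilon)$. Then $R:=f(h)B$ is a nonzero right ideal, and $-\epsilon r^*r\leq r^*(h-t)r\leq\epsilon r^*r$ for $r\in R$. Sum these inequalities over the sequence given by Lemma \ref{brown}.
\end{proof}

\section{Central elements of \Cs-convex hulls}
Throughout this section, $\alpha\colon G\acts A$ is an action of a compact group with the following properties.
\begin{itemize}
\item The \Cs-algebra $A$ is $\sigma$-unital.
\item The fixed point algebra $B=A^G$ is simple.
\end{itemize}
The next theorem does not require the action to be faithful or minimal.

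\begin{thm}\label{central}
For every $x\in M_\alpha(A)$, the set $K(x)$ contains an element of $M(A)\cap B'$.
\end{thm}
\begin{proof}
By Lemma \ref{basic}, $K:=K(x)$ is a closed convex subset of $M_\alpha(A)$ which is invariant under $\cS$. Put $m:=\inf_{y\in K}\|y\|_2^2$.

First, we claim that
\begin{equation}\label{lower}
E(y^*y)\geq m1\qquad\text{for all }y\in K.
\end{equation}
Let $t$ be the minimum of the spectrum of $E(y^*y)$, and let $\epsilon>0$. Lemma \ref{spec} gives $\phi\in\cS$ with $\phi(E(y^*y))\leq(t+\epsilon)1$. By the Schwarz inequality for $\phi$,
\[
E\big(\phi(y)^*\phi(y)\big)\leq E\big(\phi(y^*y)\big)=\phi\big(E(y^*y)\big)\leq(t+\epsilon)1.
\]
Since $\phi(y)\in K$, we get $m\leq t+\epsilon$. This proves \eqref{lower}.

Now let $y,z\in K$. The parallelogram law reads
\[
E\big((y-z)^*(y-z)\big)=2E(y^*y)+2E(z^*z)-4E\Big(\big(\tfrac{y+z}{2}\big)^*\big(\tfrac{y+z}{2}\big)\Big).
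\]
Applying \eqref{lower} to the midpoint of $y$ and $z$, we obtain
\begin{equation}\label{para}
\|y-z\|_2^2\leq2\|y\|_2^2+2\|z\|_2^2-4m.
\end{equation}

Next, we compare $\|\cdot\|_2$ with the \Cs-norm on $K$. Given $\epsilon>0$, choose an open neighborhood $U$ of the unit of $G$ such that $\|\alpha_g(x)-x\|\leq\epsilon$ for $g\in U$. The maps in $\cS$ are equivariant contractions, so every element of $K$ satisfies the same estimate. Put $w:=y-z$ and $w_U:=|U|^{-1}\int_U\alpha_g(w)\,dg$. Then $\|w-w_U\|\leq2\epsilon$, and
\[
w_U^*w_U\leq|U|^{-1}\int_U\alpha_g(w^*w)\,dg\leq|U|^{-1}E(w^*w).
\]
Therefore
\begin{equation}\label{compare}
\|y-z\|\leq2\epsilon+|U|^{-1/2}\|y-z\|_2\qquad\text{for all }y,z\in K.
\end{equation}

By \eqref{para} and \eqref{compare}, a sequence $(y_n)_n$ in $K$ with $\|y_n\|_2^2\to m$ is Cauchy in norm. Its limit $y_0\in K$ satisfies $\|y_0\|_2^2=m$, and by \eqref{para} no other element of $K$ does. For a unitary $u\in M(B)$, we have $u^*y_0u\in K$ and $\|u^*y_0u\|_2=\|y_0\|_2$. Hence $u^*y_0u=y_0$, and $y_0$ commutes with $B$.
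\end{proof}

We identify $A$ with the constant functions in $C(G,A)$.

\begin{cor}\label{scalar}
Suppose in addition that $M(A)\cap B'=\IC$. Let $y\in C(G,A)$, and let $h\in B$ be positive and nonzero. Then there are $f\in C(G)$ and a sequence $(\phi_n)_n$ in $\cS$ such that the following hold.
\begin{itemize}
\item[(1)] $\|\phi_n(y(g))-f(g)1\|\to0$ uniformly in $g\in G$.
\item[(2)] $\phi_n(h)\geq\frac12\|h\|1$ for all $n$.
\item[(3)] $fB\subset Y$ for every closed $B$-subbimodule $Y\subset C(G,A)$ containing $y$.
\end{itemize}
\end{cor}
\begin{proof}
Let $G\times G$ act on the $\sigma$-unital \Cs-algebra $C:=C(G,A)$ by
\[
\beta_{(s,t)}(v)(g):=\alpha_s(v(t^{-1}g)).
\]
The fixed point algebra is again $B$, so the averaging maps for $\beta$ come from the same families $(b_i)_i$ as those for $\alpha$. By \eqref{tail}, they act pointwise on the \Cs-algebra $C(G,M(A))\subset M(C)$ of norm continuous functions. In particular, $K(y)\subset C(G,M(A))$.

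By Lemma \ref{spec}, there is $\psi\in\cS$ with $\psi(h)\geq\frac12\|h\|1$. We have $\psi(y)\in M_\beta(C)$. Theorem \ref{central}, applied to $\beta$, gives $\psi_n\in\cS$ such that $\psi_n(\psi(y))$ converges in norm to an element $f\in K(y)$ commuting with $B$. The values of $f$ lie in $M(A)\cap B'=\IC$, so $f\in C(G)$. The maps $\phi_n:=\psi_n\circ\psi$ satisfy (1) and (2). Statement (3) is Lemma \ref{basic} (3) for $\beta$.
\end{proof}

\section{Intermediate subalgebras of fixed point inclusions}
For $x\in A$, define $\hat x\in C(G,A)$ by $\hat x(g):=\alpha_g(x)$. Note that $\hat b=b$ for $b\in B$. To a \Cs-algebra $D$ with $B\subset D\subset A$, we attach the closed subgroup and the closed subspace
\[
H_D:=\{g\in G\mid\alpha_g|_D=\id_D\},\qquad
Y_D:=\cspan\{a\hat d\mid a\in A,\ d\in D\}.
\]
For a closed subgroup $H$, we view $C(G/H,A)$ as the space of right $H$-invariant functions in $C(G,A)$.

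\begin{prop}\label{split}
Suppose $A$ is $\sigma$-unital, $B$ is simple, and $M(A)\cap B'=\IC$. Then $Y_D=C(G/H_D,A)$ for every intermediate \Cs-algebra $D$.
\end{prop}
\begin{proof}
Write $Y:=Y_D$ and $H:=H_D$. Clearly $Y\subset C(G/H,A)$. The space $Y$ is invariant under left multiplication by $A$ and under right multiplication by each $\hat d$, $d\in D$. In particular, it is a $B$-bimodule. It contains $\cspan AB=A$. Consider the closed unital subalgebra
\[
\cF:=\{f\in C(G)\mid fY\subset Y\}
\]
of $C(G)$. If $f\in C(G)$ satisfies $fB\subset Y$, then $f\in\cF$. Indeed, the elements $ab\hat d$ with $a\in A$, $b\in B$, $d\in D$ span a dense subspace of $Y$, and $f\,ab\hat d=a(fb)\hat d\in Y$.

We claim that $\omega\circ\hat d\in\cF$ for all $d\in D$ and $\omega\in A^*$. By the Hahn-Banach theorem, it is enough to show that
\[
z:=\int_G\alpha_g(d)\,d\mu(g)
\]
vanishes for every complex Radon measure $\mu$ annihilating $\cF$. Suppose $z\neq0$. Apply Corollary \ref{scalar} to $y:=z^*\hat d\in Y$ and $h:=E(z^*z)\neq0$. The resulting function $f$ belongs to $\cF$ by (3). By (1), we have the norm convergence
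\[
\phi_n(z^*z)=\int_G\phi_n(y(g))\,d\mu(g)\longrightarrow\Big(\int_Gf\,d\mu\Big)1=0.
\]
Applying $E$ gives $\phi_n(h)\to0$, which contradicts (2). The claim follows.

The set of functions $\omega\circ\hat d$ is closed under complex conjugation, because $D=D^*$. It separates the points of $G/H$, by the definition of $H$. The Stone-Weierstrass theorem gives $C(G/H)\subset\cF$. Hence $Y$ contains $\cspan C(G/H)A=C(G/H,A)$.
\end{proof}

\begin{thm}\label{main}
Let $\alpha\colon G\acts A$ be a faithful action of a compact group on a $\sigma$-unital \Cs-algebra. Suppose $B=A^G$ is simple and $M(A)\cap B'=\IC$. Then $H\mapsto A^H$ is a bijection from the closed subgroups of $G$ onto the intermediate \Cs-algebras of $B\subset A$, with inverse $D\mapsto H_D$. Moreover, the inclusion is \Cs-irreducible in the sense of \cite{R}, that is, every intermediate \Cs-algebra is simple.
\end{thm}
\begin{proof}
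Let $D$ be an intermediate \Cs-algebra. The contraction
\[
P\colon C(G,A)\to A,\qquad P(y):=\int_G\alpha_{g^{-1}}(y(g))\,dg,
\]
satisfies $P(a\hat x)=E(a)x$ and $P(\hat x)=x$ for $a,x\in A$. In particular, $P(Y_D)\subset D$. If $x\in A^{H_D}$, then $\hat x\in C(G/H_D,A)=Y_D$ by Proposition \ref{split}, and so $x=P(\hat x)\in D$. The reverse inclusion is trivial, so $D=A^{H_D}$.

Next, let $H$ be a closed subgroup and put $D:=A^H$, so that $H\subset H_D$. Since $\alpha$ is faithful, Proposition \ref{split} gives $Y_A=C(G,A)$. Averaging over right translations by $H$ is a contractive projection from $C(G,A)$ onto $C(G/H,A)$. It sends $a\hat x$ to $a\widehat{E_H(x)}\in Y_D$. Thus
\[
C(G/H,A)\subset Y_D=C(G/H_D,A),
\]
which forces $H=H_D$.

Finally, let $J$ be a nonzero closed ideal of an intermediate \Cs-algebra $D$, and take a nonzero positive $x\in J$. Apply Corollary \ref{scalar} to the constant function $x$ and to $h:=E(x)$. Then $\phi_n(x)\to\lambda1$ for some scalar $\lambda$. Applying $E$, we see that $\lambda\geq\frac12\|h\|>0$. By Lemma \ref{basic} (3), we have $\lambda B\subset J$. Since $B$ contains an approximate unit of $D$, we get $J=D$.
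\end{proof}

We now deduce \cite[Theorem 4.10]{Mu}. The inclusion $B\subset A$ satisfies \emph{Condition} ($*$) of \cite{Mu} if some positive $b_0\in B$ of norm one has the following property. For each $x\in A$ and $\epsilon>0$, one can find $h_1,\dots,h_n\in B$ with
\[
\sum_ih_i^*h_i\leq1,\qquad
\Big\|\sum_ih_i^*b_0h_i\Big\|>1-\epsilon,\qquad
\operatorname{dist}\Big(\sum_ih_i^*xh_i,\,B\Big)<\epsilon.
\]

\begin{cor}\label{cor star}
Let $\alpha\colon G\acts A$ be a faithful action of a compact group on a $\sigma$-unital \Cs-algebra. If $B=A^G$ is simple and $B\subset A$ satisfies Condition \textup{($*$)}, then $M(A)\cap B'=\IC$. Hence the conclusions of Theorem \ref{main} hold for $\alpha$ and for $\alpha\otimes\id_\IK$.
\end{cor}
\begin{proof}
Let $z\in M(A)\cap B'$. The elements $E(z)$ and $E(z^*z)$ are central in $M(B)$, so they are scalars. We may assume $E(z)=0$, and we show that $z=0$. Let $0<\epsilon<1$. Choose $h_1,\dots,h_n$ for $x:=zb_0$, and put $c:=\sum_ih_i^*b_0h_i$. Then $\sum_ih_i^*xh_i=zc$ is within $\epsilon$ of $B$ and satisfies $E(zc)=0$, so $\|zc\|<2\epsilon$. Therefore
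\[
(1-\epsilon)^2\|E(z^*z)\|\leq\|cE(z^*z)c\|\leq\|zc\|^2<4\epsilon^2.
\]
Letting $\epsilon\to0$ gives $z=0$. Finally, a multiplier of $A\otimes\IK$ commuting with $B\otimes\IK$ commutes with $1\otimes\IK$. It is thus of the form $z\otimes1$ with $z\in M(A)\cap B'$, so $\alpha\otimes\id_\IK$ also satisfies the assumptions of Theorem \ref{main}.
\end{proof}

\begin{rmk}\label{rmk hilb}
The second half of \cite[Theorem 4.10]{Mu} describes the intermediate algebras of a stable action in terms of given $G$-invariant Hilbert spaces $\cH_\sigma\subset M(A)$, on which $G$ acts by $\sigma\in\widehat G$. This also follows. For an orthonormal basis $(v_i)_i$ of $\cH_\sigma$, the character of $\sigma$ is $\chi_\sigma(g)=\sum_iv_i^*\alpha_g(v_i)$. Hence
\[
\int_G\chi_\sigma(g)\alpha_g(x)\,dg=\sum_iv_i^*E(v_ix)\qquad(x\in A),
\]
and the Peter-Weyl theorem gives $A=\cspan\bigcup_\sigma\cH_\sigma^*B$. Let $D=A^H$. Since $M(D)=M(A)^H$, we have $E_H(\cH_\sigma)=\cH_\sigma\cap M(D)$. Applying $E_H$, we obtain
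\[
D=\cspan\bigcup_\sigma\big(\cH_\sigma\cap M(D)\big)^*B.
\]
The statement in \cite{Mu} is obtained by taking closures in the norm $\|\cdot\|_2$.
\end{rmk}

\subsection{More general results}
Theorem \ref{main} and Corollary \ref{cor star} cover the cases considered in \cite{Mu}. The remaining countability assumption can be removed by passing to a hereditary subalgebra. We use the standard facts on Hilbert \Cs-modules from \cite{La}.

\begin{thm}\label{main2}
Theorem \ref{main} remains true when $A$ is not $\sigma$-unital.
\end{thm}
\begin{proof}
Fix a nonzero positive $c\in B$. For an intermediate \Cs-algebra $D$, put $D_0:=\overline{cDc}$. The algebra $A_0$ is $\sigma$-unital and $G$-invariant. Applying $E_H$ shows that $(A_0)^H=(A^H)_0$ for every closed subgroup $H$. In particular, $(A_0)^G=B_0$ is simple. Since $\cspan BcB=B$, we have
\begin{equation}\label{full}
D=\cspan BD_0B.
\end{equation}
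Taking $D=A$, we see that the action on $A_0$ is faithful.

We check that $M(A_0)\cap B_0'=\IC$. The algebra $M(A_0)$ is the algebra of adjointable operators on the Hilbert $A$-module $\overline{cA}$. Multiplication defines a unitary
\[
\overline{Bc}\otimes_{B_0}\overline{cA}\longrightarrow A
\]
of Hilbert $A$-modules, which intertwines the left actions of $B$. If $T\in M(A_0)\cap B_0'$, then $1\otimes T$ is an adjointable operator on the tensor product commuting with $B$. It corresponds to an element of $M(A)\cap B'$, so it is a scalar $\lambda$. This means that $r(T-\lambda)\xi=0$ for all $r\in\overline{Bc}$ and $\xi\in\overline{cA}$. Since $B_0\subset\overline{Bc}$ acts nondegenerately on $\overline{cA}$, we get $T=\lambda$.

Theorem \ref{main} now applies to $A_0$. For each intermediate $D$, the algebra $D_0$ is simple and equals $(A^H)_0$ for exactly one closed subgroup $H$. By \eqref{full}, the equality $D_0=(A^H)_0$ is equivalent to $D=A^H$. Since $A^H\subset A^{H_D}\subset A^H$ for this $H$, we have $H=H_D$. Finally, $D$ is simple because $D_0$ is a simple full hereditary subalgebra of $D$.
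\end{proof}

\end{document}
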